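\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Med}{\operatorname{Med}}

\title{Optimal functional estimation in Banach spaces\\ under low moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\theta(P)$ be a parameter in a separable Banach space and let $f$ be a functional of H\"older smoothness $s$. Koltchinskii and Li showed how to convert estimators of $\theta(P)$ into an estimator of $f(\theta(P))$ with $L_p$-error of order $\sqrt{a_p/n}+(d_{ps}/n)^{s/2}$, where $a_r$ and $d_r$ are normalized weak and strong moments of order $r$ of the estimation error. We prove that first moments are enough. For $s\ge2$ and $1\le p\lesssim n$ we construct an estimator with
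\[
\|T-f(\theta(P))\|_{L_p}\lesssim_s \|f\|_{C^s}\Bigl[\sqrt{\frac{p\,a_1}{n}}+\Bigl(\frac{d_1}{n}\Bigr)^{s/2}\Bigr].
\]
For $s<2$ this subgaussian bound is false in general, and the second term has to be multiplied by $p^{\min(s/2,\,1-s/2)}$. Matching minimax lower bounds are proved for all $s>0$. If $\theta(P)$ is the mean of a random vector with weak variance $\sigma^2$ and strong variance $V$, then for $s\geq 2$ we obtain the rate $\sigma\sqrt{p/n}+(V/n)^{s/2}$ in every separable Banach space, even when the mean itself cannot be estimated consistently.
\end{abstract}

\section{Introduction}

Suppose that $X_1,\dots,X_n$ are independent observations whose common distribution $P$ belongs to a family ${\mathcal P}$, and that $\theta=\theta(P)$ is a parameter with values in a separable Banach space $E$. The problem is to estimate $f(\theta)$ for a known functional $f$ of H\"older smoothness $s$. We are given \emph{base estimators} $\hat\theta_k=\hat\theta_k(X_1,\dots,X_k)$, $k\ge1$, of $\theta$ itself. As in Koltchinskii and Li \cite{KL}, their quality is measured, for $r\ge1$, by
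\begin{equation}\label{ad}
a_r(P):=\sup_{k\ge1}\sup_{\|u\|\le1}k\bigl\|\langle\hat\theta_k-\theta,u\rangle\bigr\|_{L_r}^2,
\qquad
d_r(P):=\sup_{k\ge1}k\bigl\|\,\|\hat\theta_k-\theta\|\,\bigr\|_{L_r}^2 .
\end{equation}
In a regular $d$-dimensional model, $a_r\asymp_r1$ and $d_r\asymp_r d$. We ask what accuracy for $f(\theta)$ can be guaranteed in terms of these quantities alone.

The trade-off between the smoothness of $f$ and the complexity of $\theta$ was found by Ibragimov, Nemirovski and Khasminskii \cite{INK,Nem} in the white noise model. For $s>2$ the plug-in estimator is too biased. Its bias has been reduced by iterated bootstrap \cite{KZ}, by the jackknife \cite{Kol} and by Taylor expansions \cite{ZLZ}; the three methods are compared in \cite{JH}. The general result is Theorem 2.1 of \cite{KL}. It states that, for $s>2$ and $d_{ps}(P)\lesssim n$, a Taylor expansion combined with a sample split gives an estimator $T$ with
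\begin{equation}\label{KLbound}
\|T-f(\theta)\|_{L_p}\lesssim_s\|f'\|_{C^{s-1}}\Bigl[\sqrt{\frac{a_p(P)}{n}}+\Bigl(\frac{d_{ps}(P)}{n}\Bigr)^{s/2}\Bigr].
\end{equation}
Chang and Kuchibhotla \cite{CK} recently sharpened this for $p=2$ when $\theta$ is a mean. In their bound $a_2$ is replaced by the weak variance $\sigma^2$ of one observation, and the lower order derivatives of $f$ are needed only at $\theta$. Their second term is $((V\vee d_{2s})/n)^{s/2}$, where $V$ is the strong variance and $d_{2s}$ refers to a pilot estimator of $\theta$.

These bounds all contain the $s$-th power of the norm error of a preliminary estimator. They therefore require high moments of that error, and they say nothing when $\theta$ cannot be estimated in norm. Taking the median of about $p$ independent copies of an estimator removes the high moments, but it multiplies the second term of \eqref{KLbound} by $p^{s/2}$. The bound one would like to have uses only first moments and behaves in $p$ as in a Gaussian model:
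\begin{equation}\label{ideal}
\|T-f(\theta)\|_{L_p}\lesssim_s\|f\|_{C^s}\Bigl[\sqrt{\frac{p\,a_1(P)}{n}}+\Bigl(\frac{d_1(P)}{n}\Bigr)^{s/2}\Bigr],\qquad 1\le p\lesssim_s n .
\end{equation}
We prove that \eqref{ideal} is attainable for all spaces and all models if and only if $s\ge2$. For general $s>0$ the optimal bound has an extra factor $p^{\kappa(s)}$ in the second term, where
\[
\kappa(s):=\begin{cases}s/2,&0<s\le1,\\ 1-s/2,&1<s<2,\\ 0,&s\ge2.\end{cases}
\]
For means we remove the pilot term from the bound of \cite{CK} when $s\ge2$, and show that it cannot be removed when $s<2$.

Our estimators do not expand $f$ around an estimate of $\theta$. Instead, each observation transforms the \emph{functional} so that its value at $\theta$ hardly changes while its H\"older seminorms contract. The transformation is a finite difference version of Laguerre's polar derivative, which underlies the polar forms of polynomials \cite{Ram}. The errors are summed as in Lindeberg's replacement argument, which is known to give dimension free bias expansions for functionals of empirical measures \cite{CST}. High confidence comes from a sequential analogue of the median of means \cite{NY}; see \cite{JL} for a different extension of that method to $U$-statistics.

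We use the following notation. The value of $u\in E^*$ at $x\in E$ is $\langle x,u\rangle$, and $B(x,\delta)$ is an open ball. Functionals are Borel, and multilinear forms carry the operator norm. For $\alpha=k+\rho$ with an integer $k\ge0$ and $\rho\in(0,1]$, and for an open convex $U\subset E$, put
\[
[f]_{\alpha,U}:=\sup_{x\ne y\in U}\frac{\|f^{(k)}(x)-f^{(k)}(y)\|}{\|x-y\|^{\rho}},\qquad [f]_\alpha:=[f]_{\alpha,E}.
\]
The seminorm is infinite if $f$ is not $k$ times Fr\'echet differentiable in $U$. In particular, $[f]_1$ is the Lipschitz constant. The norm $\|f\|_{C^\alpha}$ is the maximum of $[f]_\alpha$ and the sup-norms of $f,\dots,f^{(k)}$. From now on an integer $m\ge2$ is fixed and $0<s\le m+1$. The constants $c_m,C_m$ and those implicit in $\lesssim$ depend only on $m$. We write $\kappa=\kappa(s)$, $a_r=a_r(P)$ and $d_r=d_r(P)$. \emph{When $s\le1$, terms containing $[f]_1$ or $[f]_{1,U}$ are omitted from all bounds.}

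Section \ref{sec:main} defines the estimators and states the general results. Section \ref{sec:mean} deals with functionals of a mean. The upper bounds of these two sections are proved in Sections \ref{sec:upper} and \ref{sec:meanproofs}, and the lower bounds in Section \ref{sec:lower}.

\section{Main results}\label{sec:main}

The construction has three steps.

\medskip\noindent\emph{Step 1: transforming a functional.}
Let $\ell_0,\dots,\ell_m$ be the Lagrange basis polynomials for the nodes $0,1,\dots,m$. Given an integer $N\ge1$ and $h\in(0,1/m]$, put $w:=1/(Nh)$ and
\[
(\eta,c_j):=\begin{cases}\bigl(1/N,\ \ell_j(0)+w\ell_j'(0)-\ell_j(w)\bigr),&w\le1,\\ \bigl(0,\ w\ell_j'(0)\bigr),&w>1.\end{cases}
\]
For $y\in E$ and $g:E\to\R$ define
\[
(L_{N,h,y}\,g)(x):=g\bigl(x+\eta(y-x)\bigr)+\sum_{j=0}^m c_j\,g\bigl(x+jh(y-x)\bigr).
\]
On polynomials of degree at most $m$ this equals the polar derivative $g(x)+N^{-1}\langle y-x,g'(x)\rangle$. Unlike the polar derivative, it does not lose smoothness.

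\medskip\noindent\emph{Step 2: the kernel.}
Let $A$ be a sufficiently large constant depending only on $m$. Given $M\ge m$ and points $y_0,y_M,y_{M-1},\dots,y_1$, listed in the order in which they are used, set
\begin{equation}\label{recursion}
h_N:=\frac{A}{\sqrt{N+m^2A^2}},\qquad g_M:=f,\qquad g_{N-1}:=L_{N,h_N,y_N}\,g_N\quad(N=M,\dots,1),
\end{equation}
and $H_f(y_0,y_M,\dots,y_1):=g_0(y_0)$. If $f$ is a polynomial of degree at most $m$, then $H_f$ is its polar form, that is, the usual unbiased $U$-statistic in $y_1,\dots,y_M$. For $s\le1$ we take $H_f:=f(y_0)$ instead.

\medskip\noindent\emph{Step 3: the sequential median.}
Let $H$ be a real function of $J$ variables and let $z_1,\dots,z_K$ be given, with $K=3J$. Two players inspect $z_1,z_2,\dots$ in turn. The first player may veto the current term; if she does not, the second player may. A term that is not vetoed is accepted. Each player has $J$ vetoes, and the game ends when $J$ terms have been accepted. The first player minimizes, and the second maximizes, the value of $H$ at the accepted terms. Let $\Med(H;z_1,\dots,z_K)$ be the value of this game.

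Explicitly, the value is $v(\emptyset,0,0)$, where $v(\Lambda,i,j):=H(z_\Lambda)$ if $|\Lambda|=J$, and otherwise
\[
v(\Lambda,i,j):=v(\Lambda,i+1,j)\wedge\Bigl[v(\Lambda,i,j+1)\vee v\bigl(\Lambda\cup\{|\Lambda|+i+j+1\},i,j\bigr)\Bigr].
\]
Here $z_\Lambda$ is the subsequence indexed by $\Lambda$, and terms with more than $J$ vetoes by one player are left out. For $J=1$ this is the median of $H(z_1),H(z_2),H(z_3)$.

\medskip
Now let $K$ be a multiple of $3$ with $3(m+1)\le K\le n$. Take $K$ disjoint blocks of $b:=\lfloor n/K\rfloor$ observations, let $Z_i$ be the estimator $\hat\theta_b$ computed from the $i$-th block, and define, with $M=K/3-1$,
\[
T_{f,K}:=\Med(H_f;Z_1,\dots,Z_K).
\]
This estimator uses only values of $f$. It does not depend on $a_r$, on $d_r$, or on $s\in(1,m+1]$.

For asymptotic normality we use a variant with a parameter $n_0$, $K\le n_0\le n/2$. Compute $K$ block estimators from the first $n_0$ observations. Let $\tilde\theta$ be the one among them that is the center of the smallest closed ball containing more than half of them (see \cite{NY,HS}). With $\tilde u:=f'(\tilde\theta)$, put
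\[
T^*_{f,K}:=T_{f-\langle\cdot,\tilde u\rangle,K}+\langle\hat\theta_{n-n_0},\tilde u\rangle,
\]
where both terms are computed from the last $n-n_0$ observations.

\begin{theorem}\label{th:main}
Let $p,r\ge1$ and $12(m+1)(1\vee p/r)\le K\le n$. Then the following hold for all $P\in{\mathcal P}$.

(i) For $0<s\le m+1$,
\[
\|T_{f,K}-f(\theta)\|_{L_p}\lesssim[f]_1\sqrt{\frac{Ka_r}{n}}+[f]_s\,K^{\kappa}\Bigl(\frac{d_r}{n}\Bigr)^{s/2}.
\]

(ii) For $2\le s\le m+1$ and $K\le n_0\le n/2$,
\[
\bigl\|T^*_{f,K}-f(\theta)-\langle\hat\theta_{n-n_0}-\theta,f'(\theta)\rangle\bigr\|_{L_p}
\lesssim[f]_2\sqrt{\frac{Kd_r}{n_0}}\sqrt{\frac{Ka_r+a_p}{n}}+[f]_s\Bigl(\frac{d_r}{n}\Bigr)^{s/2}.
\]
\end{theorem}

The choice $r=p$, $K=12(m+1)$ gives both bounds of Theorem 2.1 in \cite{KL} with $d_p$ in place of $d_{ps}$. The choice $r=1$, $K\asymp p$ gives \eqref{ideal} for $s\ge2$.

Next take $r=1$ and $n_0\asymp n/\log n$ in (ii), with $p$ and $K$ fixed. If $[f]_2$, $[f]_s$ and $a_p$ are bounded and $d_1=o(n^{1-1/s})$, the right-hand side is $o(n^{-1/2})$. In that case $T^*_{f,K}$ inherits the normal approximation in Wasserstein $W_p$-distance, and the asymptotic efficiency, of the linear form $\langle\hat\theta_{n-n_0}-\theta,f'(\theta)\rangle$.

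Theorem \ref{th:main} follows from a local statement that involves no moments at all and tolerates outliers.

\begin{theorem}\label{th:local}
Let $\sigma\ge0$, $\delta>0$ and $q\in(0,1]$ be such that
\[
\PP\{\|\hat\theta_b-\theta\|\ge\delta\}\le q,\qquad \sup_{\|u\|\le1}\PP\{|\langle\hat\theta_b-\theta,u\rangle|>\sigma\}\le q .
\]
Let $U:=B(\theta,\delta)$. Then, with probability at least $1-(2^{13}q)^{K/6}$,
\[
|T_{f,K}-f(\theta)|\lesssim[f]_{1,U}\,\sigma+[f]_{s,U}\,K^{\kappa}\Bigl(\frac{\delta^2}{K}\Bigr)^{s/2}.
\]
On the same event, the bound remains valid after any $K/6$ or fewer observations are replaced by arbitrary values.
\end{theorem}

The choice of $K$ depends on $p$. Already for the mean of a real random variable, such a dependence cannot be avoided without information on the variance \cite{DLLO}. An upper bound on $a_1$ is enough to remove it.

\begin{corollary}\label{cor:single}
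Let $2\le s\le m+1$ and $a>0$. There is an estimator $T$, depending on $f$, $m$ and $a$, such that for all $P$ with $a_1(P)\le a$ and all $1\le p\le c_mn$,
\[
\|T-f(\theta)\|_{L_p}\lesssim[f]_1\sqrt{\frac{pa}{n}}+[f]_s\Bigl(\frac{d_1(P)}{n}\Bigr)^{s/2}.
\]
\end{corollary}

These bounds cannot be improved, even if second moments are assumed.

\begin{theorem}\label{th:lower}
Let $s>0$, $0<a\le d$ and $1\le p\le n/2$. There exist a finite-dimensional space $E$ (Euclidean if $s\ge2$), a model ${\mathcal P}$, base estimators with $a_2(P)\le a$ and $d_2(P)\le d$ for all $P\in{\mathcal P}$, and a functional with $\|f\|_{C^s}\le1$, such that
\[
\inf_T\sup_{P\in{\mathcal P}}\|T-f(\theta(P))\|_{L_p}\gtrsim_s\Bigl[\sqrt{\frac{pa}{n}}+p^{\kappa(s)}\Bigl(\frac dn\Bigr)^{s/2}\Bigr]\wedge1 .
\]
The infimum is over all estimators based on $X_1,\dots,X_n$.
\end{theorem}

Truncating $T_{f,K}$ to $[-1,1]$ gives the matching upper bound for $p\le c_mn$. Hence the displayed quantity is the exact order of the minimax risk, in the worst case over spaces, models and the unit ball of $C^s$. Taking $a$ small shows that \eqref{ideal} fails for every $s<2$.

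\begin{remark}
A particular space may allow a better rate than the worst case; see Theorem \ref{th:LM}. We make no attempt to optimize constants or computation. The estimator $T_{f,K}$ needs at most $C_m^K$ values of $f$, a number independent of $n$ and of the dimension. The estimator of Theorem \ref{th:mean} below needs exponentially many in $n$.
\end{remark}

\section{Functionals of a mean}\label{sec:mean}

In this section $X,X_1,\dots,X_n$ take values in $E$ and $\theta=\E X$. Let ${\mathcal P}(\sigma,V)$ be the class of all distributions with
\[
\sup_{\|u\|\le1}\E\langle X-\theta,u\rangle^2\le\sigma^2,\qquad \E\|X-\theta\|^2\le V,
\]
where $0<\sigma^2\le V$. In a space of type $2$, the sample means $\bar X_k$ satisfy $d_2\le C_EV$, and Theorem \ref{th:main} applies. In a general space, $d_1$ is not controlled by $V$. Nevertheless, $V$ alone governs the estimation of smooth functionals.

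\begin{theorem}\label{th:mean}
(i) In every separable Banach space there is an estimator $T$, depending on $f,s,m,\sigma$ and $V$, such that for all $1\le p\le c_mn$,
\[
\sup_{P\in{\mathcal P}(\sigma,V)}\|T-f(\theta)\|_{L_p}\lesssim[f]_1\,\sigma\sqrt{\frac pn}+[f]_s\,n^{\kappa(s)}\Bigl(\frac Vn\Bigr)^{s/2}.
\]

(ii) For all $s>0$ and $1\le p\le n$ there exist a finite-dimensional space $E$ (Euclidean if $s\ge2$) and a functional with $\|f\|_{C^s}\le1$ such that
\[
\inf_T\sup_{P\in{\mathcal P}(\sigma,V)}\|T-f(\theta)\|_{L_p}\gtrsim_s\Bigl[\sigma\sqrt{\frac pn}+n^{\kappa(s)}\Bigl(\frac Vn\Bigr)^{s/2}\Bigr]\wedge1 .
\]
\end{theorem}

\begin{example}
Let ${\mathcal G}$ be a finite class of functions of an observation $\xi$, each with variance at most $1$ and bounded in absolute value by $n^{\alpha/2}$, where $0\le\alpha<1$. Take $E=\ell_\infty({\mathcal G})$ and $X=(g(\xi))_{g\in{\mathcal G}}$, so that we may take $\sigma=1$ and $V=4n^\alpha$. Every $f$ with $\|f\|_{C^s}\le1$ and $s\ge2\vee(1-\alpha)^{-1}$ can be estimated at rate $n^{-1/2}$, with no condition on the size or the entropy of ${\mathcal G}$. For instance, ${\mathcal G}$ may consist of all indicators on a set with far more than $n$ points. In that case no estimator of $\theta$ is uniformly consistent.
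\end{example}

In the opposite situation $\E\|\bar X_n-\theta\|$ is much smaller than $\sqrt{V/n}$, as happens for covariance operators. Lugosi and Mendelson \cite{LM} obtained subgaussian bounds for estimating $\theta$ in a general norm. The next result is a counterpart for functionals. It holds for all $s$ and needs only local smoothness.

\begin{theorem}\label{th:LM}
For every $1\le t\le c_mn$ there is an estimator $T$, depending only on $f,m,t$ and on whether $s>1$, with the following property. Let $\sigma^2:=\sup_{\|u\|\le1}\E\langle X-\theta,u\rangle^2$,
\[
\delta:=C_m\Bigl(\E\|\bar X_n-\theta\|+\sigma\sqrt{t/n}\Bigr),\qquad U:=B(\theta,\delta).
\]
Then, with probability at least $1-e^{-t}$,
\[
|T-f(\theta)|\lesssim[f]_{1,U}\,\sigma\sqrt{t/n}+[f]_{s,U}\,\delta^s .
\]
\end{theorem}

\begin{example}
Let $\xi$ be a centered vector in a separable Hilbert space with covariance $\Sigma$. Suppose that $\|\langle\xi,u\rangle\|_{L_4}\le L\|\langle\xi,u\rangle\|_{L_2}$ for all $u$. Take $X=\xi\otimes\xi$ in the space of compact self-adjoint operators with the operator norm. The spectral decomposition of nuclear operators gives $\sigma\le L^2\|\Sigma\|$. Hence Theorem \ref{th:LM} applies with
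\[
\delta\lesssim\E\|\hat\Sigma_n-\Sigma\|+L^2\|\Sigma\|\sqrt{t/n},
\]
where $\hat\Sigma_n$ is the sample covariance. Theorem 4.1 of \cite{KL} assumes that $\xi$ is subgaussian. Here only the \emph{expected} error of $\hat\Sigma_n$ enters.
\end{example}

\section{Proofs of the general upper bounds}\label{sec:upper}

We begin with three deterministic lemmas. In them $1<s\le m+1$ and $\bar s:=s\wedge2$, so that $\kappa=1-\bar s/2$.

\begin{lemma}\label{lem:step}
There is a constant $C_0\ge1$, depending only on $m$, with the following properties. Let $L:=L_{N,h,y}$ and $\beta:=w\wedge w^2$, and let $U$ be an open convex set containing $\theta$ and $y$.

(a) We have $\sum_j|c_j|\le C_0\beta$. For every continuous polynomial $\pi$ on $E$ of degree at most $m$,
\[
(L\pi)(x)=\pi(x)+N^{-1}\langle y-x,\pi'(x)\rangle .
\]

(b) If $N\ge2$ and $0<\alpha\le m+1$, then $[Lg]_{\alpha,U}\le(1-1/N)^\alpha(1+C_0\beta)[g]_{\alpha,U}$.

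(c) If $[g]_{s,U}<\infty$, then
\[
\bigl|(Lg)(\theta)-g(\theta)-N^{-1}\langle y-\theta,g'(\theta)\rangle\bigr|\le C_0[g]_{s,U}\|y-\theta\|^sN^{-\bar s}h^{s-\bar s}.
\]
\end{lemma}

\begin{proof}
(a) Taylor's formula for $\ell_j$ on $[0,1]$ gives $\sum_j|c_j|\le C'\beta$ with $C'=C'(m)$. A polynomial $\varphi$ on $\R$ of degree at most $m$ satisfies $\varphi(hv)=\sum_j\varphi(jh)\ell_j(v)$. Evaluate this at $v=0$ and $v=w$, differentiate it at $v=0$, and use $hw=1/N$. In both cases of the definition we get
\begin{equation}\label{quadrature}
\varphi(\eta)+\sum_jc_j\varphi(jh)=\varphi(0)+\varphi'(0)/N .
\end{equation}
Now take $\varphi(\tau)=\pi(x+\tau(y-x))$.

(b) All nodes $\tau\in\{\eta,0,h,\dots,mh\}$ lie in $[0,1]$. The map $x\mapsto x+\tau(y-x)$ sends $U$ into itself, and its linear part is $1-\tau$ times the identity. Therefore
\[
[Lg]_{\alpha,U}\le\bigl((1-\eta)^\alpha+C'\beta\bigr)[g]_{\alpha,U}.
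\]
Either $\eta=1/N$ or $\beta>1$, so the factor is at most $(1-1/N)^\alpha+(1+C')\beta$. It remains to note that $(1-1/N)^\alpha\ge2^{-m-1}$.

(c) The function $\tau\mapsto g(\theta+\tau(y-\theta))$ differs from its Taylor polynomial of degree $\lceil s\rceil-1\le m$ by at most $[g]_{s,U}\|y-\theta\|^s\tau^s$. By \eqref{quadrature}, the left-hand side of (c) is at most $[g]_{s,U}\|y-\theta\|^s$ times
\[
\eta^s+C'\beta(mh)^s=h^s\bigl(w^s{\bf 1}_{\{w\le1\}}+C'm^s\beta\bigr)\le(1+C'm^s)\,h^sw^{\bar s}.
\]
Finally, $h^sw^{\bar s}=N^{-\bar s}h^{s-\bar s}$.
\end{proof}

\begin{lemma}\label{lem:decomp}
Run the recursion \eqref{recursion} with arbitrary step sizes $h_N\in(0,1/m]$. Let $\beta_N$ be the corresponding values of $\beta$, and put $\Gamma_N:=\prod_{j=N+1}^M(1+C_0\beta_j)$. Suppose that $\theta,y_0,\dots,y_M$ lie in an open convex set $U$ and that $[f]_{s,U}<\infty$. Then
\begin{equation}\label{contraction}
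[g_N]_{\alpha,U}\le(N/M)^\alpha\,\Gamma_N\,[f]_{\alpha,U},\qquad 1\le N\le M,\quad \alpha\in\{1,s\},
\end{equation}
and
\begin{equation}\label{decomp}
g_0(y_0)-f(\theta)=\sum_{N=1}^M\frac{\langle y_N-\theta,g_N'(\theta)\rangle}{N}+\sum_{N=0}^M\varrho_N,
\end{equation}
where
\begin{align}
|\varrho_N|&\lesssim[f]_{s,U}\,(N/M)^s\,\Gamma_N\,\|y_N-\theta\|^sN^{-\bar s}h_N^{s-\bar s},\qquad N\ge1,\label{rhoN}\\
|\varrho_0|&\lesssim[f]_{s,U}\,M^{-s}\,\Gamma_0\Bigl(\|y_0-\theta\|+m\sum_{N=1}^mh_N\|y_N-\theta\|\Bigr)^s.\label{rho0}
\end{align}
\end{lemma}

\begin{proof}
Bound \eqref{contraction} follows from Lemma \ref{lem:step}(b), since $\prod_{j=N+1}^M(1-1/j)=N/M$. Write $g_0(\theta)-f(\theta)=\sum_N(g_{N-1}(\theta)-g_N(\theta))$ and apply Lemma \ref{lem:step}(c) to each term. This gives \eqref{decomp} and \eqref{rhoN}, with $\varrho_0:=g_0(y_0)-g_0(\theta)$.

To bound $\varrho_0$, abbreviate $L_N:=L_{N,h_N,y_N}$. Write $g_m=\pi+\phi$, where $\pi$ is the Taylor polynomial of $g_m$ at $\theta$ of degree $\lceil s\rceil-1\le m$. Then $|\phi(x)|\le[g_m]_{s,U}\|x-\theta\|^s$ on $U$. By Lemma \ref{lem:step}(a) and Euler's identity for homogeneous polynomials, for $N\le m$ the operator $L_N$ maps polynomials of degree at most $N$ to polynomials of degree at most $N-1$. Hence $L_1\cdots L_m\pi$ is constant and does not contribute to $\varrho_0$.

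For $x\in\{y_0,\theta\}$, the number $(L_1\cdots L_m\phi)(x)$ is a linear combination of values of $\phi$ with total absolute weight at most $\prod_{N\le m}(1+C_0\beta_N)$. The points involved are obtained from $x$ by moves $x\mapsto x+\tau(y_N-x)$, $N=1,\dots,m$, with $0\le\tau\le mh_N$. Such a move stays in $U$ and increases the distance to $\theta$ by at most $mh_N\|y_N-\theta\|$. Together with \eqref{contraction} for $N=m$, this proves \eqref{rho0}.
\end{proof}

We will use the following notation and two elementary estimates. For the step sizes in \eqref{recursion}, put
\[
v_N:=(Nh_N)^{-2}=A^{-2}N^{-1}+m^2N^{-2},\qquad e_N:=(N/M)^{s-1/4}N^{-(s+\bar s)/2}.
\]
For $1\le N\le M$,
\begin{equation}\label{sums}
\sum_{j=N+1}^Mv_j\le A^{-2}\log\frac MN+m^2,\qquad
\sum_{j=1}^Me_j=M^{1/4-s}\sum_{j=1}^Mj^{(s-\bar s)/2-1/4}\lesssim M^{\kappa-s/2}.
\end{equation}

\begin{lemma}\label{lem:det}
Let $U=B(\theta,\delta)$ and $[f]_{s,U}<\infty$. Suppose that $y_0,\dots,y_M\in U$ and that, in \eqref{recursion},
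\begin{equation}\label{good}
|\langle y_N-\theta,g_N'(\theta)\rangle|\le\sigma\|g_N'(\theta)\|,\qquad N=1,\dots,M.
\end{equation}
Then $|H_f(y_0,y_M,\dots,y_1)-f(\theta)|\lesssim[f]_{1,U}\,\sigma+[f]_{s,U}\,\delta^sM^{\kappa-s/2}$.
\end{lemma}

\begin{proof}
We have $\beta_N\le v_N$. If $A^2\ge4C_0$, then \eqref{sums} gives $\Gamma_N\lesssim(M/N)^{1/4}$ for $N\ge1$, and $\Gamma_0\lesssim M^{1/4}$. By \eqref{contraction} and \eqref{good}, the first sum in \eqref{decomp} is
\[
\lesssim\sigma[f]_{1,U}\sum_{N=1}^MN^{-1}(N/M)^{3/4}\lesssim\sigma[f]_{1,U}.
\]
Since $h_N\le AN^{-1/2}$, bounds \eqref{rhoN} and \eqref{rho0} give $|\varrho_N|\lesssim[f]_{s,U}\delta^se_{N\vee1}$ for all $N\ge0$. Now use \eqref{sums}.
\end{proof}

For $s\le1$ the conclusion of Lemma \ref{lem:det} is immediate from $y_0\in U$, because $H_f=f(y_0)$ and $\kappa=s/2$.

Condition \eqref{good} tests each point in a single direction, which depends on the earlier points and on the unknown $\theta$. The statistician cannot check it. The next lemma shows that the sequential median enforces conditions of this kind anyway.

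\begin{lemma}\label{lem:game}
Let $Z_1,\dots,Z_K$ be i.i.d.\ in a measurable space, $K=3J$. For $0\le j<J$ let $G(z_1,\dots,z_j)$ be sets with measurable graph such that $\PP\{Z_1\notin G(z_1,\dots,z_j)\}\le q\le1$. Call $(z_1,\dots,z_J)$ admissible if $z_{j+1}\in G(z_1,\dots,z_j)$ for all $j<J$.

Then, with probability at least $1-(4^6q)^{K/6}$, the following holds. For every sequence $Z'$ that differs from $Z=(Z_1,\dots,Z_K)$ in at most $K/6$ places, there are admissible subsequences $Z_{\Lambda_-}$ and $Z_{\Lambda_+}$ of $Z$ with
\[
H(Z_{\Lambda_-})\le\Med(H;Z')\le H(Z_{\Lambda_+}).
\]
\end{lemma}

\begin{proof}
For $\Lambda\subset\{1,\dots,K\}$ put $\Lambda_{<i}:=\Lambda\cap\{1,\dots,i-1\}$. Call an index $i$ \emph{$\Lambda$-bad} if $|\Lambda_{<i}|<J$ and $Z_i\notin G(Z_{\Lambda_{<i}})$. For fixed $\Lambda$, this event has conditional probability at most $q$ given $Z_1,\dots,Z_{i-1}$. So $\ell:=\lceil J/2\rceil$ given indices are all $\Lambda$-bad with probability at most $q^\ell$. There are at most $4^K$ choices of $\Lambda$ and of these indices. Hence, with probability at least $1-4^Kq^{K/6}$, every $\Lambda$ has fewer than $\ell$ bad indices. We work on this event.

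Consider the game on $Z'$, and let one player use the following strategy: veto the current index $i$ if $Z_i'\ne Z_i$ or if $i$ is $\Lambda$-bad, where $\Lambda$ is the set accepted so far. Badness of $i$ depends only on $\Lambda_{<i}$, so an index that was bad at its turn stays bad as $\Lambda$ grows. The strategy therefore asks for at most $J/2+\ell-1\le J$ vetoes and can always be carried out. Whatever the opponent does, the accepted terms form an admissible subsequence of $Z$.

If the minimizing player uses this strategy and the opponent plays optimally, the outcome is at least the value of the game. This gives $\Lambda_+$. Exchanging the roles gives $\Lambda_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
We may assume that $[f]_{s,U}<\infty$ and $q\le1/2$. Apply Lemma \ref{lem:game} with $G(\emptyset):=U$. If $s>1$ and the earlier points $y_0,y_M,\dots,y_{N+1}$ lie in $U$, they determine $g_N$, and we put
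\[
G(y_0,y_M,\dots,y_{N+1}):=\bigl\{y\in U:\ |\langle y-\theta,g_N'(\theta)\rangle|\le\sigma\|g_N'(\theta)\|\bigr\}.
\]
In all other cases put $G:=E$. Each of these sets has probability at least $1-2q$. Every admissible sequence satisfies the conclusion of Lemma \ref{lem:det}, with $M\asymp K$. Changing at most $K/6$ observations changes at most $K/6$ of the $Z_i$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) We may assume $0<d_r<\infty$. Let $\Delta$ be the right-hand side of (i), and let $x\ge2^{13}$. By Markov's inequality, Theorem \ref{th:local} applies with $\sigma=x\sqrt{a_r/b}$, $\delta=x\sqrt{d_r/b}$ and $q=x^{-r}$. Since $b\ge n/(2K)$,
\begin{equation}\label{tail}
\PP\bigl\{|T_{f,K}-f(\theta)|>C_mx^{m+1}\Delta\bigr\}\le(2^{13}/x)^{rK/6}.
\end{equation}
This holds for every $K$ for which $T_{f,K}$ is defined. Under our assumption, $rK/6\ge2(m+1)p$. Thus $W:=|T_{f,K}-f(\theta)|/(2^{13(m+1)}C_m\Delta)$ satisfies $\PP\{W>y\}\le y^{-2p}$ for $y\ge1$, and $\E W^p\le2$. Note that only the term $k=b$ of the suprema in \eqref{ad} has been used.

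(ii) Put $R:=\|\tilde\theta-\theta\|$. If more than half of the pilot block estimators lie within $\delta$ of $\theta$, then the minimal radius is at most $2\delta$, and so $R\le3\delta$. Hence, for $x\ge4$,
\[
\PP\bigl\{R>3x\sqrt{2Kd_r/n_0}\bigr\}\le2^Kx^{-rK/2}\le(4/x)^{rK/2},
\]
which gives $\|R\|_{L_p}\lesssim\sqrt{Kd_r/n_0}$.

With $g:=f-\langle\cdot,\tilde u\rangle$, the variable to be bounded equals
\[
\bigl(T_{g,K}-g(\theta)\bigr)+\langle\hat\theta_{n-n_0}-\theta,\tilde u-f'(\theta)\rangle .
\]
Condition on the pilot. The second term has conditional $L_p$-norm at most $[f]_2R\sqrt{2a_p/n}$. For the first term, $[g]_s=[f]_s$ and $[g]_{1,B(\theta,\delta)}\le[f]_2(R+\delta)$. The argument of (i) then bounds its conditional $L_p$-norm by a constant times
\[
[f]_2\Bigl(R+\sqrt{Kd_r/n}\Bigr)\sqrt{Ka_r/n}+[f]_s(d_r/n)^{s/2}.
\]
Taking the $L_p$-norm over the pilot completes the proof.
\end{proof}

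To combine different values of $K$ we use a version of the nested intervals argument of \cite{DLLO}.

\begin{lemma}\label{lem:combine}
Let $\lambda_j=2^{j/2}\lambda_0$, and let $T_0,\dots,T_{j_*}$ be random variables. There is a function $\tilde T$ of $\lambda_0,T_0,\dots,T_{j_*}$ with the following property. Suppose that, for some $c\in\R$, $\Delta\ge0$ and $p\ge1$,
\[
\PP\{|T_j-c|>\lambda_j+\Delta\}\le e^{-2^j}\quad(0\le j\le j_*),\qquad \|T_{j_*}-c\|_{L_{2p}}\le\lambda_{j_*}+\Delta .
\]
Then $\|\tilde T-c\|_{L_p}\lesssim\lambda_0\sqrt p+\Delta$.
\end{lemma}

\begin{proof}
Put $\tilde T_{j_*}:=T_{j_*}$. For $j<j_*$, let $\tilde T_j$ be the point of $[\tilde T_{j+1}-\lambda_{j+1},\tilde T_{j+1}+\lambda_{j+1}]$ nearest to $T_j$. Set $\tilde T:=\tilde T_0$. Then $|\tilde T-\tilde T_j|\le4\lambda_j$ for all $j$.

Let $I_j:=[c-\lambda_j-\Delta,c+\lambda_j+\Delta]$, and let $\nu$ be the least $j\le j_*+1$ such that $T_i\in I_i$ for all $i$ with $j\le i\le j_*$. Then $\PP\{\nu=j+1\}\le e^{-2^j}$, so $\|\lambda_\nu\|_{L_p}\lesssim\lambda_0\sqrt p$.

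If $\tilde T_{j+1}\in I_{j+1}$, the interval defining $\tilde T_j$ meets $I_j$. In that case $T_j\in I_j$ implies $\tilde T_j\in I_j$. By downward induction, $|\tilde T-c|\le5\lambda_\nu+\Delta$ when $\nu\le j_*$. When $\nu=j_*+1$ we have $|\tilde T-c|\le4\lambda_\nu+|T_{j_*}-c|$. By the Cauchy--Schwarz inequality,
\[
\|\tilde T-c\|_{L_p}\le5\|\lambda_\nu\|_{L_p}+\Delta+(\lambda_{j_*}+\Delta)e^{-2^{j_*}/(2p)}\lesssim\lambda_0\sqrt p+\Delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
Let $K_j:=3(m+1)2^j$, let $j_*$ be the largest $j$ with $K_j\le n$, and put $T_j:=T_{f,K_j}$. Apply Lemma \ref{lem:combine} with $\lambda_0=C_m[f]_1\sqrt{a/n}$ and $\Delta=C_m[f]_s(d_1/n)^{s/2}$. Since $\kappa=0$, its first hypothesis follows from \eqref{tail} with $r=1$ and $x=2^{22}$. Its second hypothesis follows from Theorem \ref{th:main}(i) when $p\le c_mn$.
\end{proof}

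\section{Proofs of the upper bounds for functionals of a mean}\label{sec:meanproofs}

In this section $q:=2^{-21}$, so that the failure probability in Lemma \ref{lem:game} is at most $e^{-K}$.

Block means need not be close to $\theta$ in norm. For Theorem \ref{th:mean} we therefore feed single observations to the recursion, and we shorten the step whenever an observation is large.

\begin{proposition}\label{prop:mean}
Let $s>1$, and let $K=3J$ with $3(m+1)\le K\le n$. There is an estimator $T$ such that, for every $P\in{\mathcal P}(\sigma,V)$, with probability at least $1-e^{-K}$,
\[
|T-f(\theta)|\lesssim[f]_1\,\sigma\sqrt{K/n}+[f]_s\,V^{s/2}n^{\kappa-s/2}.
\]
\end{proposition}

\begin{proof}
Let $Z_1,\dots,Z_K\in E^b$ be disjoint blocks of $b=\lfloor n/K\rfloor$ observations. Define a function $H$ of $J$ blocks as follows. The first element of the first block is $y_0$. The elements of the other blocks are, in order, $y_M,\dots,y_1$, where $M=(J-1)b\asymp n$. These blocks thus carry the index sets $I_i:=\{(i-1)b+1,\dots,ib\}$, $i=J-1,\dots,1$. Run \eqref{recursion} with the step sizes
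\[
h_N/\omega_N,\qquad \omega_N:=1\vee\frac{\|y_N-y_0\|}{\sqrt V},
\]
and let $H:=g_0(y_0)$. Put $T:=\Med(H;Z_1,\dots,Z_K)$. We will define sets $G$ as in Lemma \ref{lem:game} such that every admissible sequence obeys the required bound. Lemma \ref{lem:decomp} is used with $U=E$.

The first block is admissible if $\|y_0-\theta\|\le\sqrt{V/q}$. Fix such a $y_0$. Then $\|y_N-\theta\|\lesssim\sqrt V\omega_N$. Moreover, when $y_N\sim P$, we have $\E\omega_N^2\le\Omega:=1+(1+q^{-1/2})^2$. Both $\beta_N$ and $\beta_N^2$ are at most $\omega_N^2v_N$. Therefore
\begin{equation}\label{betamoments}
\E\beta_N\le\Omega v_N,\qquad \E(1+C_0\beta_N)^2\le\exp(3C_0^2\Omega v_N).
\end{equation}
The first requirement on block $I_i$ is
\begin{equation}\label{growth}
\sum_{N\in I_i}\beta_N\le\frac{3\Omega}{q}\sum_{N\in I_i}v_N .
\end{equation}

Fix an admissible history preceding block $I_i$, and let $\E_i$ denote expectation over an i.i.d.\ block placed in $I_i$. Use \eqref{growth} for the earlier blocks and \eqref{betamoments} for the current one. For $N\in I_i$ this gives
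\begin{equation}\label{Gamma}
\E_i\Gamma_N^2\le\exp\Bigl(\frac{6C_0^2\Omega}{q}\sum_{j=N+1}^Mv_j\Bigr)\lesssim(M/N)^{1/2},
\end{equation}
by \eqref{sums}, provided that $A^2\ge12C_0^2\Omega/q$. In the same way, $\E_1\Gamma_0\lesssim M^{1/4}$.

Put $\xi_i:=\sum_{N\in I_i}N^{-1}\langle y_N-\theta,g_N'(\theta)\rangle$. The functional $g_N$ depends only on the points preceding $y_N$, so the summands are martingale differences. By \eqref{contraction} and \eqref{Gamma},
\begin{equation}\label{mart}
\E_i\xi_i^2\le\frac{\sigma^2[f]_1^2}{M^2}\sum_{N\in I_i}\E_i\Gamma_N^2\lesssim\sigma^2[f]_1^2M^{-3/2}(b/i)^{1/2}.
\end{equation}
With the present step sizes, \eqref{rhoN} and \eqref{rho0} give
\[
|\varrho_N|\lesssim[f]_sV^{s/2}(N/M)^s\,\Gamma_N\,\omega_N^{\bar s}\,N^{-(s+\bar s)/2},\qquad |\varrho_0|\lesssim[f]_sV^{s/2}M^{-s}\,\Gamma_0 .
\]
Here $\omega_N^{\bar s}\le\omega_N^2$, and $\Gamma_N$ is independent of $\omega_N$ under $\E_i$. Let $\zeta_i:=\sum_{N\in I_i}|\varrho_N|$, with $|\varrho_0|$ added when $i=1$. Then
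\begin{equation}\label{rem}
\E_i\zeta_i\lesssim[f]_sV^{s/2}\sum_{N\in I_i}e_N .
\end{equation}

Declare block $I_i$ admissible if \eqref{growth} holds, $|\xi_i|\le(3/q)\E_i|\xi_i|$ and $\zeta_i\le(3/q)\E_i\zeta_i$. By Markov's inequality this fails with probability at most $q$. After an inadmissible history, let every block be admissible. For an admissible sequence, \eqref{decomp}, \eqref{mart}, \eqref{rem} and \eqref{sums} yield
\begin{align*}
|H-f(\theta)|&\lesssim\sigma[f]_1M^{-3/4}\sum_{i=1}^{J-1}(b/i)^{1/4}+[f]_sV^{s/2}\sum_{N=1}^Me_N\\
&\lesssim\sigma[f]_1b^{-1/2}+[f]_sV^{s/2}M^{\kappa-s/2}.
\end{align*}
Lemma \ref{lem:game} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mean}(i)]
Let $K_j$ and $j_*$ be as in the proof of Corollary \ref{cor:single}. Since $K_{j_*}>n/2$, the estimator $T_{j_*}:=T_{f,K_{j_*}}$ uses blocks of size $1$; take $\hat\theta_1=X_1$. Then Theorem \ref{th:main}(i) and \eqref{tail} apply to it with $r=2$ and with $\sigma^2,V$ in place of $a_2,d_2$. For $s\le1$ this already proves the claim.

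For $s>1$ and $j<j_*$, let $T_j$ be the estimator of Proposition \ref{prop:mean} with $K=K_j$. Apply Lemma \ref{lem:combine} with $\lambda_0=C_m[f]_1\sigma/\sqrt n$ and $\Delta=C_m[f]_sV^{s/2}n^{\kappa-s/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:LM}]
Let $k:=\lceil48(m+1)t\rceil$, $J:=(m+1)k$ and $K:=3J\le n$. Let $Z_1,\dots,Z_K$ be the means of disjoint blocks of size $b=\lfloor n/K\rfloor$.

We first control the block means uniformly in $u$, following \cite{LM}. Put $\phi(x):=1\wedge(2x-1)_+$ and
\[
W:=\sup_{\|u\|\le1}\sum_{i=1}^K\phi\bigl(\langle Z_i-\theta,u\rangle/\lambda\bigr).
\]
Chebyshev's inequality, symmetrization and the contraction principle (see \cite{BLM}) give
\[
\E W\le\frac{4K\sigma^2}{b\lambda^2}+\frac8\lambda\,\E\Bigl\|\sum_{i=1}^K(Z_i-\theta)\Bigr\|
\le\frac{4K\sigma^2}{b\lambda^2}+\frac{16K}{\lambda}\,\E\|\bar X_n-\theta\| .
\]
In the last step we used that the expected norm of a centered i.i.d.\ sum increases with the number of terms. Choose $\lambda:=\delta/4$. If the constant in $\delta$ is large enough, then $\E W\le k/4$. Changing one $Z_i$ changes $W$ by at most $1$, so the bounded differences inequality gives $\PP\{W\ge k/2\}\le e^{-k^2/(8K)}\le e^{-2t}$.

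On the event $\{W<k/2\}$, for each $u$ with $\|u\|\le1$, fewer than $k/2$ indices satisfy $\langle Z_i-\theta,u\rangle>\lambda$. By the Hahn--Banach theorem, the convex hull of any $k/2$ or more of the $Z_i$ is then within distance $\lambda$ of $\theta$.

Define the \emph{center} of $k$ points as a measurably selected point of their convex hull that minimizes the largest distance to the convex hulls of subsets of at least $k/2$ of these points. On $\{W<k/2\}$, let $y$ be the center of any $k$ of the $Z_i$. The minimal value is at most $2\lambda$, as a point of the hull within $\lambda$ of $\theta$ shows. Take a unit functional $u$ with $\langle y-\theta,u\rangle=\|y-\theta\|$, and consider those of the $k$ points with $\langle Z_i-\theta,u\rangle\le\lambda$. There are at least $k/2$ of them, so $\|y-\theta\|\le3\lambda$. In particular, $y\in U$.

Now define $H$ on $J$ points as follows. Split them into $m+1$ consecutive groups of size $k$, let $y_0,y_m,\dots,y_1$ be the centers of the groups, and put $H:=H_f(y_0,y_m,\dots,y_1)$. Let $T:=\Med(H;Z_1,\dots,Z_K)$. We may assume $[f]_{s,U}<\infty$. Suppose that $s>1$, that the current term belongs to the group of $y_N$ with $N\ge1$, and that the earlier centers lie in $U$. In this case put
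\[
G:=\bigl\{z:\ |\langle z-\theta,g_N'(\theta)\rangle|\le\sigma(qb)^{-1/2}\|g_N'(\theta)\|\bigr\}.
\]
In all other cases put $G:=E$. By Chebyshev's inequality, $G$ has probability at least $1-q$. Since $G$ is convex, it contains $y_N$ whenever it contains the whole group. On $\{W<k/2\}$, Lemma \ref{lem:det} with $M=m$ therefore applies to every admissible subsequence. By Lemma \ref{lem:game}, the claimed bound fails with probability at most $e^{-2t}+e^{-K}\le e^{-t}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We prove Theorem \ref{th:lower} and Theorem \ref{th:mean}(ii) together. It is enough to treat each of the two terms in a separate model.

\medskip\noindent\emph{The first term.}
Let $E=\R$, $f(x)=\frac12\sin x$ and $X\sim N(\theta,a)$, where $\theta=\pm\Delta$ and $\Delta:=1\wedge\sqrt{pa/n}$. The sample means have $a_2=d_2=a\le d$. The Kullback--Leibler divergence between the two laws of the sample is $2n\Delta^2/a\le2p$. By \cite[Theorem 2.2]{Tsy}, every test between two laws at divergence at most $2p$ errs with probability at least $e^{-2p}/4$ under one of them. Hence the $L_p$-risk is $\gtrsim\Delta$. With $a=\sigma^2$, the same model gives the first term in Theorem \ref{th:mean}(ii).

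\medskip\noindent\emph{The second term: parameters and functionals.}
We use sums of disjoint bumps, an idea due to Nemirovski \cite{Nem}. Let $\gamma:=(s\vee1)\wedge2$, so that $s(1/\gamma-1/2)=\kappa(s)$. Let $E=\ell_\gamma^D$, where $D\ge n\vee20$ will be taken large, and let $0<\eps\le1$.

By Hoeffding's inequality, a maximal subset ${\mathcal C}$ of $\{-1,1\}^D$ with pairwise Hamming distances at least $D/4$ has $|{\mathcal C}|\ge e^{D/8}$. The points $\theta_\omega:=\eps D^{-1/\gamma}\omega$, $\omega\in{\mathcal C}$, have norm $\eps$ and pairwise distances at least $\eps/2$.

Fix a smooth function $\psi$ with $\psi(0)=1$ that vanishes on $[1/64,\infty)$. The function $\phi(x):=\psi(\|x\|^\gamma)$ is supported in the ball of radius $1/8$, and $\|\phi\|_{C^s}\lesssim_s1$ uniformly in $D$. This is clear for $s\le1$, where the norm is Lipschitz, and for $s\ge2$, where $\|x\|^2$ is a quadratic form. For $1<s<2$, the derivative of $\|x\|^s$ is $s(|x_j|^{s-1}\operatorname{sign}x_j)_j$. This map is H\"older with exponent $s-1$ from $\ell_s$ to its dual, with constant at most $2s$.

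For signs $\chi=(\chi_\omega)_{\omega\in{\mathcal C}}$ put
\[
f_\chi(x):=c\,\eps^s\sum_{\omega\in{\mathcal C}}\chi_\omega\,\phi\Bigl(\frac{x-\theta_\omega}{\eps}\Bigr).
\]
The supports of the summands are disjoint, so at most two of them contribute to any difference $f_\chi^{(k)}(x)-f_\chi^{(k)}(x')$. Hence $\|f_\chi\|_{C^s}\le1$ for a small $c=c(s)>0$. Also, $f_\chi(\theta_\omega)=c\eps^s\chi_\omega$.

\medskip\noindent\emph{The model.}
Let $\lambda:=1/(16n)$. For $\theta\in\{\theta_\omega:\omega\in{\mathcal C}\}$, an observation is a pair $(Y,W)$ of independent vectors. The coordinates of $Y$ are $Y_j=\theta_j\zeta_j/\lambda$, where the $\zeta_j$ are independent Bernoulli$(\lambda)$ variables. The vector $W$ equals $\theta$ with probability $p/n$, and equals $0$ otherwise. The base estimator $\hat\theta_k$ is the first nonzero $W_i$, $i\le k$, if there is one, and is $\bar Y_k$ otherwise.

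The vector $\xi:=\bar Y_k-\theta$ has independent centered coordinates, with $\E|\xi_j|\le2|\theta_j|$ and $\E\xi_j^2\le\theta_j^2/(\lambda k)$. A functional $u$ in the dual unit ball satisfies $\|u\|_2^2\le D^{2/\gamma-1}$. Therefore
\begin{equation}\label{weak}
k\,\E\langle\xi,u\rangle^2\le\frac{16n\eps^2}{D}.
\end{equation}
By H\"older's inequality,
\[
\sum_j\E|\xi_j|^\gamma\le\sum_j(\E|\xi_j|)^{2-\gamma}(\E\xi_j^2)^{\gamma-1}\le2\eps^\gamma(\lambda k)^{1-\gamma}.
\]
For independent $\eta_j\ge0$ and $1\le\tau\le2$ we have $\E(\sum\eta_j)^\tau\le(\sum\E\eta_j)^\tau+\sum\E\eta_j^\tau$. To see this, write $(\sum_j\eta_j)^\tau=\sum_j\eta_j(\sum_i\eta_i)^{\tau-1}$ and use the subadditivity and concavity of $x^{\tau-1}$. With $\eta_j=|\xi_j|^\gamma$ and $\tau=2/\gamma$, we obtain
\begin{equation}\label{strong}
k\,\E\|\xi\|^2\le64n\eps^2(k/n)^{2/\gamma-1}+16n\eps^2D^{1-2/\gamma}.
\end{equation}

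The error of $\hat\theta_k$ is zero unless $W_1=\dots=W_k=0$. That event is independent of $\xi$ and has probability at most $e^{-kp/n}$. Moreover, $\sup_{x>0}x^{2/\gamma-1}e^{-px}\le p^{1-2/\gamma}$ and $D\ge p$. Thus \eqref{strong} gives $d_2\le80n\eps^2p^{1-2/\gamma}$. Choose
\[
\eps:=1\wedge\Bigl(\sqrt{\frac{d}{80n}}\;p^{1/\gamma-1/2}\Bigr).
\]
Then $d_2\le d$ and $\eps^s\asymp_s1\wedge p^{\kappa}(d/n)^{s/2}$. By \eqref{weak}, $a_2\le a$ when $D$ is large enough.

\medskip\noindent\emph{The risk.}
Let $\omega$ be uniform on ${\mathcal C}$. Let $\Lambda$ be the set of coordinates $j$ with $\zeta_j=1$ in at least one of the $n$ observations, so that $\E|\Lambda|\le D/16$. The event
\[
{\mathcal E}:=\{W_1=\dots=W_n=0,\ |\Lambda|\le D/8\}
\]
is independent of $\omega$. Its probability is at least $\frac12(1-p/n)^n\ge\frac12\,4^{-p}$, because $p\le n/2$.

Fix the Bernoulli variables of all the observations, and suppose that ${\mathcal E}$ occurs. The data then depend on $\omega$ only through its restriction to $\Lambda$. This restriction splits ${\mathcal C}$ into at most $2^{D/8}$ cells. Cells of size one cover at most a fraction $(2/e)^{D/8}\le1/2$ of ${\mathcal C}$.

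An estimator is constant on each cell. So it errs by at least $c\eps^s$ at all points of the cell with $\chi_\omega=1$, or at all points with $\chi_\omega=-1$. If the signs are independent and uniform, the expected size of the smaller of these two classes in a cell of size $l\ge2$ is at least $(l-\sqrt l)/2\ge l/7$. Averaging over the Bernoulli variables and over $\chi$, we find a fixed $\chi$ such that every estimator $T$ satisfies
\[
\max_{\omega\in{\mathcal C}}\PP_\omega\bigl\{|T-f_\chi(\theta_\omega)|\ge c\eps^s\bigr\}\ge\frac{4^{-p}}{28}.
\]
The $L_p$-risk is therefore at least $c\eps^s/112$. This proves Theorem \ref{th:lower}.

For Theorem \ref{th:mean}(ii), let the observation be $Y$ alone; its mean is $\theta$. By \eqref{strong} with $k=1$ and $D\ge n$, we have $\E\|Y-\theta\|^2\le80\eps^2n^{2-2/\gamma}$. Choose $\eps:=1\wedge(\sqrt{V/80}\;n^{1/\gamma-1})$, and take $D$ so large that the right-hand side of \eqref{weak} is at most $\sigma^2$. The model then lies in ${\mathcal P}(\sigma,V)$. The argument above gives an error of at least $c\eps^s\asymp_s1\wedge n^{\kappa}(V/n)^{s/2}$ with probability at least $1/28$. \qed

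\begin{thebibliography}{99}

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CK} W. Chang and A. K. Kuchibhotla. Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470, 2026.

\bibitem{CST} J.-F. Chassagneux, L. Szpruch and A. Tse. Weak quantitative propagation of chaos via differential calculus on the space of measures. arXiv:1901.02556, 2019.

\bibitem{DLLO} L. Devroye, M. Lerasle, G. Lugosi and R. I. Oliveira. Sub-Gaussian mean estimators. \emph{Ann. Statist.} 44, 2016.

\bibitem{HS} D. Hsu and S. Sabato. Loss minimization and parameter estimation with heavy tails. \emph{J. Mach. Learn. Res.} 17, 2016.

\bibitem{INK} I. A. Ibragimov, A. S. Nemirovski and R. Z. Khasminskii. Some problems on nonparametric estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 31, 1987.

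\bibitem{JH} J. Jiao and Y. Han. Bias correction with jackknife, bootstrap, and Taylor series. \emph{IEEE Trans. Inform. Theory} 66, 2020.

\bibitem{JL} E. Joly and G. Lugosi. Robust estimation of $U$-statistics. \emph{Stochastic Process. Appl.} 126, 2016.

\bibitem{Kol} V. Koltchinskii. Estimation of smooth functionals of covariance operators: jackknife bias reduction and bounds in terms of effective rank. arXiv:2205.10280, 2022.

\bibitem{KL} V. Koltchinskii and M. Li. Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129, 2023.

\bibitem{KZ} V. Koltchinskii and M. Zhilova. Efficient estimation of smooth functionals in Gaussian shift models. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.

\bibitem{LM} G. Lugosi and S. Mendelson. Near-optimal mean estimators with respect to general norms. \emph{Probab. Theory Related Fields} 175, 2019.

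\bibitem{Nem} A. Nemirovski. Topics in non-parametric statistics. In \emph{Lecture Notes in Mathematics} 1738, Springer, 2000.

\bibitem{NY} A. S. Nemirovsky and D. B. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem{Ram} L. Ramshaw. Blossoms are polar forms. \emph{Comput. Aided Geom. Design} 6, 1989.

\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{ZLZ} F. Zhou, P. Li and C.-H. Zhang. High-order statistical functional expansion and its application to some nonsmooth problems. arXiv:2112.15591.

\end{thebibliography}

\end{document}
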